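\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\pom}{\partial\Omega}
\newcommand{\hm}{\omega}

\begin{document}

\title[BMO solvability and weak-$A_\infty$]{A short proof that BMO solvability
implies the weak-$A_\infty$ property of elliptic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hofmann and Le proved that if the Dirichlet problem for a uniformly elliptic
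divergence form operator is BMO-solvable in an open set with Ahlfors-David regular
boundary, then elliptic measure is in weak-$A_\infty$. We give a short proof in the
same generality; in particular, no connectivity is assumed. The original argument
depends on a criterion of Bennewitz and Lewis. Here the maximum principle, applied in
a sublevel set of a maximal function, gives a good-$\lambda$ inequality for elliptic
measure, and the weak-$A_\infty$ estimate follows directly. The criterion itself is
obtained as a by-product.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}\label{s1}

Solvability of the Dirichlet problem with $L^p$ data, for some finite $p$, is
classically expressed by a quantitative absolute continuity property of elliptic
measure; see \cite{Ke}. Dindos, Kenig and Pipher \cite{DKP} found an endpoint form of
this principle: in a Lipschitz domain, elliptic measure is in $A_\infty$ exactly when
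solutions obey a Carleson measure estimate in terms of the BMO norm of their data.
Zhao \cite{Z} carried this over to uniform domains with Ahlfors-David regular (ADR)
boundary. Both works use Harnack chains. Hofmann and Le \cite{HL} then showed that,
with no connectivity at all, the Carleson measure estimate still implies the
weak-$A_\infty$ property. The purpose of this note is to give a simpler proof of
their theorem.

Let $\Omega\subset\ree$, $n\geq2$, be an open set with ADR boundary, and let
$L=-\dv A\nabla$, where $A$ is a real, measurable, not necessarily symmetric matrix
such that, for some $\lambda\in(0,1]$,
\[
\langle A(X)\xi,\xi\rangle\geq\lambda|\xi|^2,\qquad |A(X)|\leq\lambda^{-1},
\qquad X\in\Omega,\ \xi\in\ree .
\]
For $f\in C_c(\pom)$, let $u_f$ be the solution of the Dirichlet problem with data
$f$. The problem is called \emph{BMO-solvable} if there is a constant $C_0$ such that
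\begin{equation}\label{eq.bmo}
\frac1{\sigma(\Delta(x,r))}\iint_{\Omega\cap B(x,r)}|\nabla u_f(Y)|^2\,\delta(Y)\,dY
\,\leq\, C_0\,\|f\|_{BMO(\pom)}^2
\end{equation}
for all $f\in C_c(\pom)$, $x\in\pom$ and $0<r<10\diam(\pom)$. The notation is
explained at the end of this section.

\begin{theorem}[Hofmann and Le \cite{HL}]\label{tmain}
Let $\Omega\subset\ree$, $n\geq 2$, be an open set, possibly disconnected, with ADR
boundary, and assume that the Dirichlet problem for $L$ is BMO-solvable in $\Omega$.
There are $C,\theta>0$, depending only on $n$, $\lambda$, ADR and $C_0$, such that
for every ball $B=B(x,r)$ with $x\in\pom$ and $0<r<\diam(\pom)$, and every Borel set
$F\subset\Delta:=B\cap\pom$,
\begin{equation}\label{eq.main}
\hm^Y(F)\,\leq\, C\left(\frac{\sigma(F)}{\sigma(\Delta)}\right)^{\theta}\hm^Y(2\Delta),
\qquad Y\in\Omega\setminus 2B .
\end{equation}
In particular, $\hm^Y\in$ weak-$A_\infty(\Delta)$ for every such $B$ and every
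$Y\in\Omega\setminus4B$, with uniform parameters.
\end{theorem}

The last assertion is the form in which the theorem is stated in \cite{HL}. It is
obtained by applying \eqref{eq.main} to the balls $B'$ with $2B'\subset B$.

The proof in \cite{HL} verifies the hypothesis of a criterion of Bennewitz and Lewis
\cite{BL}. The verification involves a geometric construction with cones, which
locates a piece of $\pom$ accessible from the pole and away from its nearest boundary
point, and a mollification of the boundary data. The criterion is a substantial
result in its own right. It combines an estimate for elliptic measure
\cite[Lemma 2.2]{BL} with a real variable theorem \cite[Lemma 3.1]{BL}, proved by a
Calder\'on-Zygmund iteration. The later versions of Theorem \ref{tmain} for parabolic
equations \cite{GH2} and for equations with drift \cite{Pa} also pass through this
criterion, or through its parabolic analogue \cite{GH1}. Extensions of the criterion
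to doubling measures are given in \cite{Pr} and \cite{AH}. We know of no earlier
proof of Theorem \ref{tmain} that avoids it.

Our proof uses neither half of the criterion, nor any result on self-improvement of
weights, nor the cone construction or the mollification. Let $M$ be the maximal
function of (a small neighborhood of) $F$, regarded as a continuous function on all
of $\ree$, and let $E_t$ be the part of $\pom$ where $M\geq t$. Testing
\eqref{eq.bmo} on one function, we find that
\[
\hm^Z(E_{\Lambda t})\leq\tfrac12\,\hm^Z(E_{t/\Lambda})
\]
for a fixed large $\Lambda$, whenever the pole $Z$ lies on the level set $\{M=t\}$.
That level set separates $E_{\Lambda t}$ from $Y$, so by the maximum principle the
same inequality holds at $Y$. Iterating in $t$ gives \eqref{eq.main}. No constant is
lost in passing from $Z$ to $Y$, and this is why neither doubling nor a change of
pole formula is needed.

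Several ingredients are borrowed. The use of a truncated logarithm of a maximal
function as boundary data comes from \cite{DKP}, and rests on the theorem of Coifman
and Rochberg \cite{CR}. The idea of following the solution from the pole towards its
nearest boundary point, near which the data vanish, is that of \cite[Claim 2]{HL}.
Good-$\lambda$ inequalities go back to Burkholder and Gundy \cite{BG}. Comparing two
solutions outside a \emph{ball} by means of the maximum principle and Bourgain's
estimate \cite{B} is a standard device (see, e.g., \cite{AHM}). What seems to be new
is to make this comparison outside $\{M\geq t\}$, where it deals with all locations
and scales at once.

Section \ref{s2} contains the elliptic estimates that we need, and Section \ref{s3}
the proof of Theorem \ref{tmain}. In Remark \ref{r.BL} we show that the same argument
proves the Bennewitz-Lewis criterion.

\subsection{Notation and Definitions}

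\begin{list}{$\bullet$}{\leftmargin=0.4cm \itemsep=0.15cm}
\item Constants $c,C$ may change from line to line, and depend at most on $n$,
$\lambda$, the ADR constant and $C_0$. The notation $p\lesssim q$ means $p\leq Cq$.

\item $B(X,r)$ is an open Euclidean ball, and $\Delta(x,r):=B(x,r)\cap\pom$ for
$x\in\pom$. Concentric dilates are written $\kappa B$ and $\kappa\Delta$.

\item $\sigma$ is the restriction of $n$-dimensional Hausdorff measure to $\pom$,
$\delta(X):=\dist(X,\pom)$, and $R_0:=\diam(\pom)\in(0,\infty]$.

\item $\|f\|_{BMO(\pom)}:=\sup_\Delta\fint_\Delta|f-\fint_\Delta f\,d\sigma|\,d\sigma$,
where $\Delta$ ranges over surface balls and $\fint$ denotes an average.

\item $\log^+ s:=\log\max\{1,s\}$ for $s\geq0$.
\end{list}

\begin{definition}[{\bf ADR}]
The boundary $\pom$ is \emph{Ahlfors-David regular} if
$C^{-1}r^n\leq\sigma(\Delta(x,r))\leq Cr^n$ for all $x\in\pom$ and $0<r<R_0$. With a
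larger constant, the lower bound then holds for $r<10R_0$, and the upper bound for
all $r$.
\end{definition}

\begin{definition}[{\bf Weak-$A_\infty$}]
Let $\Delta_0=B_0\cap\pom$ be a surface ball. A Borel measure $\mu$ on $\pom$ is in
\emph{weak-$A_\infty(\Delta_0)$} if there are $C,\theta>0$ such that
$\mu(F)\leq C(\sigma(F)/\sigma(\Delta))^\theta\mu(2\Delta)$ whenever
$\Delta=B\cap\pom$ is a surface ball with $2B\subset B_0$ and $F\subset\Delta$ is a
Borel set.
\end{definition}

\section{Preliminaries}\label{s2}

An ADR boundary satisfies the capacity density condition, so all its points are
Wiener regular (see \cite[Section 3]{HLMN}). Thus, for $f\in C_c(\pom)$, the solution
$u_f$ is continuous on $\overline\Omega$ and equals $f$ on $\pom$. If $\Omega$ is
unbounded, $u_f$ is as usual the solution that tends to $0$ at infinity. Elliptic
measure $\hm^X$ is the Radon measure on $\pom$, of mass at most $1$, for which
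$u_f(X)=\int f\,d\hm^X$. For each Borel set $E$, the function $X\mapsto\hm^X(E)$ is a
continuous solution of $Lu=0$ in $\Omega$.

We use the maximum principle in the following form. If $v$ is a solution in an open
set $U$, and $\limsup v\leq0$ at every point of $\partial U$, and also at infinity
when $U$ is unbounded, then $v\leq 0$ in $U$. The set $U$ need not be connected.

The next two estimates are well known, and do not involve \eqref{eq.bmo}.

\begin{lemma}\label{l.hm}
There are $C,\alpha>0$, depending only on $n$, $\lambda$ and ADR, such that for all
$x\in\pom$ and $X\in\Omega$,
\begin{align}
1-\hm^X(\Delta(x,s))&\leq C\left(\frac{|X-x|}{s}\right)^{\alpha}, &&0<s<R_0,
\label{eq.holder}\\[2pt]
\hm^X(\Delta(x,s))&\leq C\left(\frac{s}{|X-x|}\right)^{n-1}, &&s>0. \label{eq.small}
\end{align}
\end{lemma}

\begin{proof}
The boundary H\"older estimate under the capacity density condition
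\cite[Chapter 6]{HKM} says that a solution $v$ in $\Omega$ with $0\leq v\leq 1$,
vanishing continuously on $\Delta(x,s/2)$, satisfies $v(X)\leq C(|X-x|/s)^\alpha$.
Apply it to $v=1-u_g$, where $g$ is continuous and
$1_{\Delta(x,s/2)}\leq g\leq1_{\Delta(x,s)}$. This gives \eqref{eq.holder}.

Extend $A$ to $\ree$ by the identity matrix. The fundamental solution $\Gamma$ with
pole $x$ solves $L\Gamma=0$ in $\ree\setminus\{x\}$ and satisfies
$c|X-x|^{1-n}\leq\Gamma(X)\leq C|X-x|^{1-n}$ (apply \cite[Theorem 1.1]{GW} in
$B(x,R)$ and let $R\to\infty$). If $g$ is continuous and
$1_{\Delta(x,s)}\leq g\leq 1_{\Delta(x,2s)}$, then $u_g\leq Cs^{n-1}\Gamma$ in
$\Omega$ by the maximum principle. This gives \eqref{eq.small}.
\end{proof}

BMO-solvability will enter only through the following consequence.

\begin{lemma}\label{l.osc}
Assume \eqref{eq.bmo}. If $f\in C_c(\pom)$, $X\in\Omega$, $\delta(X)<R_0$ and
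$|X'-X|\leq\delta(X)/2$, then
\begin{equation}\label{eq.osc}
|u_f(X)-u_f(X')|\leq C\,\|f\|_{BMO(\pom)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $d=\delta(X)$ and $B^*=B(X,3d/4)$. Moser's local boundedness estimate
\cite[Theorem 8.17]{GT}, applied to $u_f$ minus its mean on $B^*$, and Poincar\'e's
inequality give
\[
|u_f(X)-u_f(X')|^2\,\lesssim\, d^{1-n}\iint_{B^*}|\nabla u_f|^2\,dY
\,\lesssim\, d^{-n}\iint_{B^*}|\nabla u_f|^2\,\delta(Y)\,dY .
\]
Since $B^*\subset\Omega\cap B(x,2d)$ for a point $x\in\pom$ nearest to $X$, we
conclude by \eqref{eq.bmo} and ADR.
\end{proof}

\section{Proof of Theorem \ref{tmain}: BMO-solvability implies
$\hm\in$ weak-$A_\infty$}\label{s3}

Given $\rho>0$ and a bounded Borel set $S\subset\pom$, define
\[
M_S(X):=\sup_{s\geq\rho}\frac{\sigma(S\cap B(X,s))}{s^n},\qquad X\in\ree .
\]
The truncation at $\rho$ is there to make $M_S$ continuous; no constant will depend
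on $\rho$ or $S$. Clearly $M_S$ is monotone and subadditive in $S$. It vanishes
identically if $\sigma(S)=0$, and is positive everywhere otherwise. Only radii
$s\geq h:=\max\{\rho,\dist(X,S)\}$ contribute to the supremum, and for those radii
$B(X,s)\subset B\big(X',(1+|X-X'|/h)s\big)$. Therefore, for all $X,X'\in\ree$,
\begin{align}
M_S(X)&\leq\frac{\sigma(S)}{\max\{\rho,\dist(X,S)\}^n}\,,\label{eq.M1}\\[2pt]
M_S(X)&\leq\left(1+\frac{|X-X'|}{\max\{\rho,\dist(X,S)\}}\right)^nM_S(X')\,.
\label{eq.M2}
\end{align}
In particular, $M_S$ is continuous and tends to $0$ at infinity, so that the sets
\[
E_t:=\{y\in\pom:\ M_S(y)\geq t\},\qquad t>0,
\]
are compact. We need the theorem of Coifman and Rochberg \cite{CR} for this maximal
function. The usual proof applies, and is included at the end of the section.

\begin{lemma}\label{l.CR}
If $\sigma(S)>0$, then $\|\log M_S\|_{BMO(\pom)}\leq C$, where $C$ depends only on
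$n$ and ADR.
\end{lemma}

The main step is the following.

\medskip

\noindent{\bf Claim}. \emph{There are $a\in(0,1/2]$ and $\Lambda>1$, depending only
on $n$, $\lambda$, ADR and $C_0$, such that if $Z\in\Omega$, $\delta(Z)<aR_0$ and
$t:=M_S(Z)>0$, then}
\begin{equation}\label{eq.claim}
\hm^Z(E_{\Lambda t})\leq\tfrac12\,\hm^Z(E_{t/\Lambda}) .
\end{equation}

\medskip

We first deduce the theorem from the Claim. Let $B=B(x,r)$, $\Delta$, $F$ and $Y$ be
as in \eqref{eq.main}. By inner regularity of $\hm^Y$, we may assume that $F$ is
compact and nonempty. Take $\rho\in(0,r)$ so small that
\[
S:=\{y\in\pom:\ \dist(y,F)<\rho\}\subset\Delta .
\]
If $y\in F$, then $\Delta(y,\rho)\subset S$. Hence $F\subset E_{c_1}$, for a constant
$c_1>0$ depending only on ADR. Set $t_0:=\sigma(S)/(ar)^n$. By \eqref{eq.M1},
$M_S(X)\geq t_0$ forces $\dist(X,S)\leq ar$, and so
\begin{equation}\label{eq.loc}
M_S(X)\geq t_0\quad\Longrightarrow\quad X\in2B\ \text{ and }\ \delta(X)<aR_0 .
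\end{equation}
In particular, $E_{t_0}\subset2\Delta$ and $M_S(Y)<t_0$.

Fix $t\geq t_0$, and consider the solution
\[
v(X):=\hm^X(E_{\Lambda t})-\tfrac12\,\hm^X(E_{t/\Lambda})
\quad\text{in the open set}\quad U:=\{X\in\Omega:\ M_S(X)<t\},
\]
which contains $Y$. At a point $Z\in\partial U\cap\Omega$ we have $M_S(Z)=t$, so
$v(Z)\leq0$ by \eqref{eq.loc} and the Claim. At a point $y\in\partial U\cap\pom$ we
have $M_S(y)\leq t$, so some $\Delta(y,s)$ is disjoint from $E_{\Lambda t}$, and
$v(X)\leq1-\hm^X(\Delta(y,s))\to0$ as $X\to y$, by \eqref{eq.holder}. Finally,
$v(X)\leq\hm^X(2\Delta)\to0$ as $|X|\to\infty$, by \eqref{eq.small}. The maximum
principle gives $v(Y)\leq0$, that is,
\begin{equation}\label{eq.good}
\hm^Y(E_{\Lambda t})\leq\tfrac12\,\hm^Y(E_{t/\Lambda}),\qquad t\geq t_0 .
\end{equation}
Taking $t=\Lambda t_0,\Lambda^3t_0,\dots$ in turn, we obtain
\[
\hm^Y(E_{\Lambda^{2j}t_0})\,\leq\,2^{-j}\,\hm^Y(E_{t_0})\,\leq\,2^{-j}\,\hm^Y(2\Delta),
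\qquad j=0,1,2,\dots
\]
Define $\theta$ by $\Lambda^{2\theta}=2$. If $t_0\leq c_1$, let $j$ be the largest
integer with $\Lambda^{2j}t_0\leq c_1$. Then $F\subset E_{\Lambda^{2j}t_0}$ and
$2^{-j}\leq2(t_0/c_1)^\theta$, whence
\[
\hm^Y(F)\,\leq\,2\left(\frac{t_0}{c_1}\right)^\theta\hm^Y(2\Delta)
\,\leq\, C\left(\frac{\sigma(S)}{\sigma(\Delta)}\right)^\theta\hm^Y(2\Delta).
\]
If $t_0>c_1$, the same bound is trivial. Since $F$ is compact,
$\sigma(S)\to\sigma(F)$ as $\rho\to0$, and \eqref{eq.main} follows.

We turn to the proofs of the Claim and of Lemma \ref{l.CR}.

\begin{proof}[Proof of the Claim]
For an integer $k\geq1$ to be chosen, set
\[
a:=2^{-k},\qquad\gamma:=k^{-2},\qquad b:=(3/a)^n,\qquad
\Lambda:=(1+e^{1/\gamma})\,b .
\]
The constants $C$ below do not depend on $k$. Let $d:=\delta(Z)$, and choose
$z\in\pom$ with $|Z-z|=d$.

Since $\dist(Z,S)\geq d$, \eqref{eq.M2} shows that
$t\leq(2+1/a)^nM_S(y)\leq\Lambda M_S(y)$ for all $y\in\Delta(z,d/a)$. As $d/a<R_0$,
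we may use \eqref{eq.holder} to get
\begin{equation}\label{eq.lower}
\hm^Z(E_{t/\Lambda})\,\geq\,\hm^Z(\Delta(z,d/a))\,\geq\,1-Ca^\alpha .
\end{equation}

To bound $\hm^Z(E_{\Lambda t})$ from above, split $S$ into
$S':=S\setminus B(z,2ad)$ and $S'':=S\cap B(z,2ad)$. If $y\in\Delta(z,ad)$, then
$\dist(y,S')\geq ad$ and $|y-Z|\leq ad+d$. If $y\in\pom\setminus\Delta(z,3ad)$, then
$\dist(y,S'')\geq ad$ and $|y-Z|\leq\dist(y,S'')+2ad+d$. We apply \eqref{eq.M2} with
$X=y$ and $X'=Z$, to $S'$ in the first case and to $S''$ in the second. In both cases
the factor is at most $(4+1/a)^n\leq b$, so
\begin{equation}\label{eq.split}
M_{S'}\leq bt\ \text{ on }\Delta(z,ad),\qquad
M_{S''}\leq bt\ \text{ on }\pom\setminus\Delta(z,3ad).
\end{equation}
Now define
\[
f(y):=\min\left\{1,\ \gamma\log^+\frac{M_{S'}(y)}{bt}\right\},\qquad y\in\pom .
\]
Then $f\in C_c(\pom)$ and $0\leq f\leq1$. Either $f\equiv0$, or $f$ is a
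$\gamma$-Lipschitz function of $\log M_{S'}$; hence
$\|f\|_{BMO(\pom)}\leq C\gamma$, by Lemma \ref{l.CR}. By \eqref{eq.split}, $f=0$ on
$\Delta(z,ad)$. Also by \eqref{eq.split}, on $E_{\Lambda t}\setminus\Delta(z,3ad)$ we
have $M_{S'}\geq\Lambda t-bt=e^{1/\gamma}bt$, and so $f=1$ there. Thus, by
\eqref{eq.small},
\[
\hm^Z(E_{\Lambda t})\,\leq\,\hm^Z(\Delta(z,3ad))+u_f(Z)\,\leq\, Ca^{n-1}+u_f(Z).
\]

The points $Z_j:=z+2^{-j}(Z-z)$, $j\geq 0$, lie in $B(Z,d)\subset\Omega$ and satisfy
$\delta(Z_j)=2^{-j}d=2|Z_{j+1}-Z_j|$. Applying Lemma \ref{l.osc} $2k$ times, we find
that $u_f(Z)\leq u_f(Z_{2k})+Ck\gamma$. Since $|Z_{2k}-z|=a^2d$ and $f$ vanishes on
$\Delta(z,ad)$, \eqref{eq.holder} gives
\[
u_f(Z_{2k})\,\leq\,1-\hm^{Z_{2k}}(\Delta(z,ad))\,\leq\, Ca^\alpha .
\]
Altogether,
\begin{equation}\label{eq.upper}
\hm^Z(E_{\Lambda t})\,\leq\, C\left(a^{n-1}+a^\alpha+k^{-1}\right).
\end{equation}
Recall that $n\geq2$ and $a=2^{-k}$. We fix $k$ so large that the right side of
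\eqref{eq.upper} is at most $1/4$ and that of \eqref{eq.lower} is at least $1/2$.
This proves \eqref{eq.claim}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.CR}]
Let $\Delta=\Delta(x,s)$, with $0<s<10R_0$; every surface ball is of this form. We
show that for each $X\in B(x,s)$,
\begin{equation}\label{eq.weak}
\sigma\big(\{y\in\Delta:\ M_S(y)\geq\tau M_S(X)\}\big)\leq C\,\frac{\sigma(\Delta)}{\tau},
\qquad\tau>0 .
\end{equation}
We may assume that $\tau\geq2\cdot3^n$. If $s\leq\rho$, the set in question is empty,
by \eqref{eq.M2}. If $s>\rho$, write $S_1:=S\cap B(x,2s)$ and $S_2:=S\setminus S_1$.
By \eqref{eq.M2}, $M_{S_2}\leq3^nM_S(X)$ on $\Delta$, so $M_{S_1}\geq\tau M_S(X)/2$
on the set in \eqref{eq.weak}. On $\pom$, the function $M_{S_1}$ is at most a
constant times the Hardy-Littlewood maximal function of $1_{S_1}$. Moreover
$S_1\subset B(X,3s)$, so $\sigma(S_1)\leq(3s)^nM_S(X)$. The weak $(1,1)$ inequality
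and ADR now give \eqref{eq.weak}.

Let $m:=\inf_\Delta M_S>0$, and use \eqref{eq.weak} with a point $X\in\Delta$ for
which $M_S(X)\leq2m$. Then
\begin{equation}\label{eq.BLO}
\fint_\Delta|\log M_S-\log m|\,d\sigma
=\int_1^\infty\frac{\sigma(\{y\in\Delta:\ M_S(y)\geq\tau m\})}{\sigma(\Delta)}\,
\frac{d\tau}{\tau}\leq C .
\end{equation}
This proves the lemma, and completes the proof of Theorem \ref{tmain}.
\end{proof}

\begin{remark}
The proof shows that Theorem \ref{tmain} remains true if \eqref{eq.bmo} is replaced
by the interior oscillation estimate \eqref{eq.osc}. When $\pom$ is bounded, one may
also add $|\fint_{\pom}f\,d\sigma|$ to the BMO norm in either hypothesis. Indeed, for
our test function this average is at most $C\gamma$, by \eqref{eq.BLO} with
$\Delta=\pom$ and $S'$ in place of $S$, since $\inf_{\pom}M_{S'}\leq bt$.
\end{remark}

\begin{remark}[The Bennewitz-Lewis criterion]\label{r.BL}
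For $Z\in\Omega$, let $z$ be a nearest boundary point, and set
$\Delta_Z:=\Delta(z,10\delta(Z))$. In place of BMO-solvability, assume that there are
$\eta,c_0\in(0,1)$ such that
\[
\sigma(G)\geq(1-\eta)\,\sigma(\Delta_Z)\quad\Longrightarrow\quad\hm^Z(G)\geq c_0 ,
\]
whenever $\delta(Z)<R_0$ and $G\subset\Delta_Z$ is a Borel set. The criterion of
\cite{BL}, as formulated in \cite[Lemma 3.2]{HL}, states that the weak-$A_\infty$
conclusion of Theorem \ref{tmain} then holds. To see this, let $t=M_S(Z)>0$ and
$G:=\Delta_Z\setminus E_{\Lambda t}$. If $\Lambda\geq12^n$, then
$G\subset E_{t/\Lambda}$, by \eqref{eq.M2}. If also $\Lambda\geq C/\eta$, then
$\sigma(G)\geq(1-\eta)\sigma(\Delta_Z)$, by \eqref{eq.weak}. Hence
\[
\hm^Z(E_{\Lambda t})\,\leq\,\hm^Z(E_{t/\Lambda})-c_0\,\leq\,(1-c_0)\,\hm^Z(E_{t/\Lambda}).
\]
This is the Claim with $a=1/2$, and with the factor $1-c_0$ in \eqref{eq.claim}. The
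deduction of \eqref{eq.main} is then the same as before, with $\theta$ defined by
$\Lambda^{2\theta}=(1-c_0)^{-1}$.
\end{remark}

\end{document}
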